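\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\M{{\mathfrak M}}
\def\X{{\mathfrak X}}
\def\eps{\varepsilon}
\def\ol{\overline}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\epd}{epd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Min}{Min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Infinite directed unions of local quadratic transforms\\ of a Noetherian local domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an arbitrary Noetherian local domain, let $\{(R_n,\m_n)\}_{n\ge0}$ be an infinite sequence of local quadratic transforms of $R$, and let $S=\bigcup_n R_n$. We prove that the Rees valuation rings of the ideals $\m_n$ converge to finitely many valuation rings $V_1,\ldots,V_r$, each of rank at most $2$, that $S$ has a smallest proper Noetherian overring $T$, and that the integral closures of $S$ and $T$ satisfy $\ol S=\ol T\cap V_1\cap\cdots\cap V_r$. If $R$ is formally equidimensional, then $r$ is at most the multiplicity of $R$. This bound is attained for every multiplicity by a three-dimensional normal hypersurface. The results also hold for sequences of normalized quadratic transforms. They remove the hypothesis of regularity from the decomposition theorem of Heinzer, Loper, Olberding, Schoutens and Toeniskoetter.
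\end{abstract}

\begin{keyword}
Local quadratic transform \sep Rees valuation \sep multiplicity \sep valuation ring \sep integral closure
\MSC[2020] 13A18 \sep 13H15 \sep 13B22
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local domain that is not a field. A {\it local quadratic transform} of $R$ is a ring $R[\m/x]_P$, where $0\ne x\in\m$ and $P$ is a prime ideal of $R[\m/x]$ containing $x$. Repeating the construction produces a sequence $\{(R_n,\m_n)\}_{n\ge0}$ of Noetherian local domains with $R_0=R$. Our subject is the ring $S=\bigcup_n R_n$.

Suppose first that $R$ is regular. Then $S$ is a valuation ring if $\dim R=2$, by a theorem of Abhyankar \cite[Lemma 12]{Abh}, while Shannon \cite{Sha} shows that this fails in higher dimension. Heinzer, Loper, Olberding, Schoutens and Toeniskoetter, who call $S$ a {\it Shannon extension} of $R$, determine its structure in \cite[Theorems 4.1 and 5.4, Corollary 5.3]{HLOST}. They show that the order valuation rings of the $R_n$ converge to a valuation ring $V$, that $S$ has a smallest proper Noetherian overring $T$, and that
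$$S=T\cap V.$$
Heinzer, Olberding and Toeniskoetter \cite{HOT} describe $V$ explicitly and prove that its rank is at most $2$. The non-archimedean Shannon extensions are classified in \cite{GHOT}, and Guerrieri \cite{Gue} studies unions of monoidal transforms. In these structure theorems the base ring is regular.

For singular $R$, the closest results that we know concern cases in which the union is a valuation ring. This is so for normalized quadratic transforms in dimension two (Lipman \cite[p.~202]{Lip}; see also \cite[Section 2]{HO}). It is also so for the sequence along a rank one valuation $\nu$ with $\sum_n\nu(\m_n)=\infty$ \cite[Proposition 3.4]{GHOT}. In a related direction, Olberding and Tartarone \cite{OT} show, for certain overrings of a two-dimensional regular local ring, that representations by a flat overring and finitely many valuation rings are governed by the number of exceptional components of normalized blow-ups.

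In this article we prove the decomposition theorem for every Noetherian local domain. We make no assumption of normality or excellence, and none on the characteristic or the residue fields. We continue to call $S$ a Shannon extension. The order valuation of $R_n$ is replaced by the Rees valuations of $\m_n$, and the number of valuation rings is controlled by
$$\eps(R)=\sum_{\p\in\Min\widehat R}e(\widehat R/\p),$$
where $e(-)$ denotes multiplicity. If $R$ is formally equidimensional, then $\eps(R)\le e(R)$, with equality if $R$ is excellent. We prove that there is an integer $r\le\eps(R)$ for which the following hold.
\begin{enumerate}
\item The ring $S$ has a smallest proper Noetherian overring $T$, and $T$ is a localization of $R_n$ for $n\gg0$ (Theorem~\ref{hull}).
\item For $n\gg0$ the Rees valuation rings of $\m_n$ can be listed, with repetitions, as $V_{n,1},\ldots,V_{n,r}$ in such a way that each sequence $\{V_{n,j}\}_n$ converges in the patch topology to a valuation ring $V_j$ (Theorem~\ref{convergence}). Each $V_j$ has rank at most $2$ (Theorem~\ref{rank}).
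\item The integral closures of $S$ and $T$ satisfy
$$\ol S=\ol T\cap V_1\cap\cdots\cap V_r\qquad\text{(Theorem~\ref{main})}.$$
\end{enumerate}
If $R$ is regular, then $r=1$, the rings $S$ and $T$ are integrally closed, and we recover $S=T\cap V$. In Section~\ref{sec normal} we obtain the same conclusions for normalized quadratic transforms in any dimension. There the decomposition describes the union itself.

The examples in Section~\ref{sec examples} show that statement 3 is best possible in three respects. For each $e\ge2$ there is a normal hypersurface of multiplicity $e$ with an integrally closed Shannon extension that is not the intersection of a Noetherian overring with fewer than $e$ valuation rings. The integral closures cannot be omitted, even if $R$ is normal. Finally, the theorem fails for monoidal transforms, even if $R$ is regular.

The main difficulty is statement 2. A bound on the number of Rees valuations of the $\m_n$ does not by itself bound the number of their limit points, and the proof of convergence in \cite[Lemma 5.2]{HLOST} depends on unique factorization. We work instead with Rees's degree formula \cite{Rees}. Applying this formula to the graph of a high power of a rational function $q$, we find a pair of nonnegative integers that does not increase lexicographically once the multiplicity has stabilized (Proposition~\ref{key}). The second entry of the pair counts, with weights, the Rees valuations that are positive on $q$.

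Unexplained terminology is that of \cite{Mat} and \cite{SH}. Local rings are Noetherian only when this is stated. An {\it overring} of a domain $A$ is a ring between $A$ and its quotient field, and $\ol A$ is the integral closure of $A$ in that field. The maximal ideal of a valuation ring $V$ is $\M_V$. We identify a DVR with its valuation $v$ having value group $\mathbb Z$, and write $\kappa(v)$ for its residue field. For a local ring $O$ and an indeterminate $y$, the ring $O(y)$ is the localization of $O[y]$ at the extension of the maximal ideal of $O$.

\section{Essential prime divisors and Rees valuations}

In this section $(A,\m)$ is a Noetherian local domain of dimension $d\ge1$ with quotient field $F$. By the Mori--Nagata theorem \cite[(33.10)]{Nag}, the integral closure of a Noetherian domain is a Krull domain, and $\ol A$ has finitely many maximal ideals. For a Krull domain $D$, let $\epd(D)$ be the set of localizations of $D$ at its height $1$ prime ideals.

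We write $\Rees(A)$ for the set of Rees valuation rings of $\m$. These are the rings in $\epd(\ol{A[\m/x]})$ in which $x$ is a nonunit, where $x$ ranges over the nonzero elements of $\m$ or, equivalently, over a set of nonzero generators of a reduction of $\m$. They form a finite nonempty set of DVRs dominating $A$. By \cite[Theorems 10.1.6 and 10.2.2]{SH}, this is the only irredundant finite set of DVR overrings such that, for all $a\in A$ and $k\ge1$,
\begin{equation}\label{valuation theorem}
a\text{ is integral over }\m^k\iff v(a)\ge kv(\m)\text{ for all $v$ in the set}.
\end{equation}

\begin{lemma}\label{old or new}
Let $A'$ be a local quadratic transform of $A$, let $x\in\m$ generate $\m A'$, and let $v\in\epd(\ol{A'})$. If $v(x)>0$, then $v\in\Rees(A)$. If $v(x)=0$, then $v\in\epd(\ol A)$.
\end{lemma}

\begin{proof}
The ring $\ol{A'}$ is a localization of $\ol{A[\m/x]}$, and $\ol{A[\m/x]}[1/x]=\ol A[1/x]$.
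\end{proof}

For the rest of the section assume that $A$ is excellent. Then the center on $A$ of each $w\in\epd(\ol A)$ has height $1$. The irreducible components $E$ of the exceptional fiber $\Proj\gr_\m(A)$ of the blow-up of $\m$ all have dimension $d-1$. If $O_E$ denotes the one-dimensional local ring of the blow-up at the generic point of $E$, then $\Rees(A)$ consists of the localizations of the rings $\ol{O_E}$ at their maximal ideals.

\begin{definition}
For $w\in\epd(\ol A)$ with center $\p$ on $A$, and for $v\in\Rees(A)$ dominating $O_E$, define the positive integers
$$\lambda_A(w)=[\kappa(w):\kappa(\p)]\,e(A/\p),\qquad \rho_A(v)=[\kappa(v):\kappa(E)]\deg E.$$
Here $E$ has its reduced structure, $\kappa(E)$ is its function field, and its degree is taken over $A/\m$. We set $\lambda_A(w)=0$ if $w$ is a DVR of $F$ that is not in $\epd(\ol A)$.
\end{definition}

The next lemma is the degree formula of Rees \cite{Rees} for the ideal $\m$. We give a proof because we need the explicit form of the coefficients.

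\begin{lemma}\label{degree}
If $A$ is excellent, then
\begin{itemize}
\item[{\em (1)}] $\sum_{v\in\Rees(A)}\rho_A(v)v(\m)=e(A)$, and
\item[{\em (2)}] $\sum_{v\in\Rees(A)}\rho_A(v)v(q)=\sum_{w\in\epd(\ol A)}\lambda_A(w)w(q)$ for all $q\in F^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that if $O$ is a one-dimensional excellent local domain with residue field $\kappa$ and $0\ne a\in O$, then $\ell(O/aO)=\sum_{v\in\epd(\ol O)}[\kappa(v):\kappa]v(a)$.

Let $\mathcal R=A[\m t,u]$, with $u=t^{-1}$, be the extended Rees algebra. The minimal primes $Q$ of $u\mathcal R$ correspond to the components $E$, and $\mathcal R/Q$ has dimension $d$ and multiplicity $\deg E$. Given $Q$, choose $x\in\m$ with $xt\notin Q$. Then $\mathcal R_Q=O_E(xt)$ and $u\mathcal R_Q=x\mathcal R_Q$. Hence for $0\ne a\in A$,
\begin{equation}\label{length}
\ell(\mathcal R_Q/a\mathcal R_Q)\deg E=\sum_{v\in\epd(\ol{O_E})}\rho_A(v)v(a).
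\end{equation}
Taking $a=x$ and applying the associativity formula to $\mathcal R/u\mathcal R$ gives (1).

Both sides of (2) are additive in $q$, so we may assume that $q=a\in\m$. By the associativity formula the right side is $e(A/aA)$. Consider the finitely generated graded $\mathcal R$-module
$$M=(a^{-1}\mathcal R\cap A[t,u])/\mathcal R=\bigoplus_k(\m^k:_Aa)/\m^k,$$
which is annihilated by a power of $u$. Its component of degree $k$ is the kernel of multiplication by $a$ on $A/\m^k$, and so has the same length as the cokernel $A/(\m^k+aA)$. Comparing the leading coefficients of the Hilbert polynomials gives $e(A/aA)=\sum_Q\ell(M_Q)\deg E$. Since $\mathcal R_Q[1/u]$ is a field, $M_Q=a^{-1}\mathcal R_Q/\mathcal R_Q$. Now (2) follows from \eqref{length}.
\end{proof}

The inequality $e(A')\le e(A)$ in the following lemma is classical; see Dade \cite{Dade} and Bennett \cite{Ben}.

\begin{lemma}\label{monotone}
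Assume that $A$ is excellent. Let $(A',\m')$ be a local quadratic transform of $A$, and let $x\in\m$ generate $\m A'$.
\begin{itemize}
\item[{\em (1)}] We have $\lambda_{A'}(v)\le\rho_A(v)$ for all $v\in\Rees(A)$.
\item[{\em (2)}] We have $e(A')\le e(A)$. If equality holds, then $\lambda_{A'}(v)=\rho_A(v)$ for all $v\in\Rees(A)$, and $v'(x)=v'(\m')$ for all $v'\in\Rees(A')$.
\item[{\em (3)}] We have $\lambda_{A'}(w)\le\lambda_A(w)$ for every DVR $w$ of $F$ not in $\Rees(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume that $v\in\epd(\ol{A'})$. Let $\p'$ be the center of $v$ on $A'$, and let $v$ dominate $O_E$. Then $A'/\p'$ is the local ring of a point of $E$. The multiplicity of a point on a projective variety is at most the degree of the variety (apply \cite[(40.1)]{Nag} at the vertex of the affine cone), so $e(A'/\p')\le\deg E$.

(2) By Lemmas~\ref{old or new} and~\ref{degree} and by (1), with $v'$ ranging over $\Rees(A')$ and $v$ over $\Rees(A)$,
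\begin{align*}
e(A')=\sum_{v'}\rho_{A'}(v')v'(\m')&\le\sum_{v'}\rho_{A'}(v')v'(x)\\
&=\sum_v\lambda_{A'}(v)v(\m)\le\sum_v\rho_A(v)v(\m)=e(A).
\end{align*}
If $e(A')=e(A)$, both inequalities are equalities term by term.

(3) We may assume that $w\in\epd(\ol{A'})$. Then $w(x)=0$ and $w\in\epd(\ol A)$. The centers $\p$ and $\p'$ of $w$ on $A$ and $A'$ satisfy $A_\p=A'_{\p'}$, and $A'/\p'$ is a local quadratic transform of $A/\p$. Apply (2) to $A/\p$.
\end{proof}

\section{The formal components of a sequence of quadratic transforms}

In this section we show how to pass from an arbitrary sequence of local quadratic transforms to finitely many sequences of excellent rings.

\begin{setting}\label{setting}
We fix the following notation.
\begin{itemize}
\item[(1)] $(R,\m)$ is a Noetherian local domain with quotient field $F\ne R$.
\item[(2)] $\{(R_n,\m_n)\}_{n\ge0}$ is a sequence in which $R_0=R$ and each $R_{n+1}$ is a local quadratic transform of $R_n$. The element $x_n\in\m_n$ generates $\m_nR_{n+1}$. We allow some $R_n$ to be a DVR, in which case the sequence is constant from that point on.
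\item[(3)] $S=\bigcup_nR_n$, and $N$ is the maximal ideal of $S$. Thus $N$ is the ascending union of the ideals $x_nS$.
\item[(4)] $R_n^*$ is the localization of $R_n\otimes_R\widehat R$ at the maximal ideal generated by $\m_n$. The {\it components} of $R_n$ are the quotients of $R_n^*$ by its minimal primes.
\end{itemize}
\end{setting}

The ring $R_n^*$ is essentially of finite type over $\widehat R$, hence excellent. It is faithfully flat over $R_n$, and $R_n/\m_n^k=R_n^*/\m_n^kR_n^*$ for all $k$. In particular, every component of $R_n$ is an excellent local domain that contains and dominates $R_n$. Statement (3) of the next lemma is a form of the known behavior of Rees valuations under completion; see \cite{KV} and \cite[Lemmas 4.17 and 4.18]{CM}.

\begin{lemma}\label{components}
Assume Setting~\ref{setting}.
\begin{itemize}
\item[{\em (1)}] The integer $\eps(R_n)$ is the sum of the multiplicities of the components of $R_n$.
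\item[{\em (2)}] Contraction of minimal primes gives an injective map $C'\mapsto C$ from the components of $R_{n+1}$ to those of $R_n$, and $C'$ is a local quadratic transform of $C$. Hence $\eps(R_{n+1})\le\eps(R_n)$.
\item[{\em (3)}] The set $\Rees(R_n)$ consists of the rings $U\cap F$, where $U\in\Rees(C)$ and $C$ is a component of $R_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The rings $R_n$ and $R_n^*$ have the same completion, and the completion of an excellent local domain is reduced and equidimensional. Apply the associativity formula to the completion of each component.

(2) By flatness, $x_n$ is a nonzerodivisor in $R_n^*$ and in $R_{n+1}^*$, and $R_{n+1}^*$ is a localization of $R_n^*[\m_n/x_n]$. Thus $R_{n+1}^*[1/x_n]$ is a localization of $R_n^*[1/x_n]$, which gives the first assertion. The second follows from (1) and Lemma~\ref{monotone}(2).

(3) Let $\mathcal V$ be the disjoint union of the sets $\Rees(C)$. For $v\in\mathcal V$, regard $\tilde v=v/v(\m_n)$ as a function on $R_n^*$ with value $\infty$ on the corresponding minimal prime. Integral dependence on an ideal can be tested after a faithfully flat extension and modulo minimal primes \cite[Propositions 1.6.2 and 1.1.5]{SH}. So the restrictions to $F$ of the members of $\mathcal V$ satisfy \eqref{valuation theorem} for $R_n$, and it remains to show that none of them can be omitted.

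Let $v\in\Rees(C)$, where $C=R_n^*/\p$. Since $\Rees(C)$ is irredundant, there is $b\in R_n^*\setminus\p$ with $\tilde v(b)<\tilde w(b)$ for every other $w\in\Rees(C)$. Choose $c\notin\p$ lying in all the other minimal primes of $R_n^*$. For large $k$, the element $a=cb^k$ satisfies $\tilde v(a)+1<\tilde w(a)$ for all $w\in\mathcal V\setminus\{v\}$. These inequalities persist if $a$ is replaced by an element of $R_n$ congruent to it modulo a high power of $\m_nR_n^*$. Hence $v$ cannot be omitted from \eqref{valuation theorem}.
\end{proof}

By Lemmas~\ref{components}(2) and~\ref{monotone}(2), after finitely many terms are discarded the components of the $R_n$ form finitely many infinite sequences of local quadratic transforms, and the multiplicity is constant along each of them. We call these the {\it component sequences}. We also need the behavior of $\eps$ in finite birational extensions.

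\begin{lemma}\label{finite}
Let $(A,\m)$ be a Noetherian local domain that is not a field, and let $C$ be a module-finite overring of $A$. Then $C$ has at most $\eps(A)$ maximal ideals. For each maximal ideal $M$ we have $\eps(C_M)\le\eps(A)$, and if equality holds, then $C$ is local and $\m C$ is a reduction of $M$.
\end{lemma}

\begin{proof}
The ring $\widehat C=C\otimes_A\widehat A$ is the product of the completions of the rings $C_M$. Nonzero elements of $A$ are nonzerodivisors in $\widehat A$ and $\widehat C$, and these two rings become equal when those elements are inverted. So their minimal primes correspond bijectively, say $\p\leftrightarrow\p^*$. Since each factor of $\widehat C$ has a minimal prime, the first assertion follows.

The complete local domain $\widehat C/\p^*$ is finite and birational over $\widehat A/\p$. By \cite[Theorem 11.2.7]{SH},
$$e(\widehat C/\p^*)\le e\big(\m(\widehat C/\p^*)\big)\le e(\widehat A/\p).$$
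Summing over the $\p^*$ that belong to the factor $\widehat{C_M}$ gives $\eps(C_M)\le\eps(A)$. If equality holds, then every $\p^*$ belongs to this factor, so $C$ is local, and the displayed inequalities are equalities. By Rees's multiplicity theorem \cite[Theorem 11.3.1]{SH}, the maximal ideal of each $\widehat C/\p^*$ is integral over the extension of $\m$. It follows that $M$ is integral over $\m C$.
\end{proof}

\section{The Noetherian hull of a Shannon extension}

We use the following fact from the regular case \cite[Proposition 3.8]{HLOST}: the maximal ideal of a Shannon extension of a regular local ring is the radical of a principal ideal. (This is trivial if the sequence reaches a DVR.) Cohen's structure theorem allows us to transfer it to Setting~\ref{setting}.

\begin{proposition}\label{primary}
Assume Setting~\ref{setting}. Then $x_nS$ is $N$-primary for all $n\gg0$.
\end{proposition}

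\begin{proof}
Write $R_0^*=\widehat R$ as a quotient of a regular local ring $Q_0$. Suppose that we have a surjection from a regular local ring $(Q_n,\mathfrak n_n)$ onto $R_n^*$, and lift $x_n$ to $\xi_n\in\mathfrak n_n$. The surjection extends to a surjection $Q_n[\mathfrak n_n/\xi_n]\to R_n^*[\m_n/x_n]$. Localizing, we obtain a local quadratic transform $Q_{n+1}$ of $Q_n$ that maps onto $R_{n+1}^*$.

The maximal ideal of $Q=\bigcup_nQ_n$ is the radical of a principal ideal and is the ascending union of the $\xi_nQ$. Hence it is the radical of $\xi_nQ$ for all $n\gg0$. Fix such an $n$, and let $i\ge n$. Then $\xi_i^k\in\xi_nQ_l$ for some $k$ and some $l\ge i$. Therefore $x_i^k\in x_nR_l^*\cap R_l=x_nR_l$. Since the $x_i$ generate $N$, we conclude that $N=\sqrt{x_nS}$.
\end{proof}

Statement (2) of the next theorem also follows from \cite[Proposition 3.4]{GHOT}, and the deduction of (3) is as in \cite[Theorem 4.1]{HLOST}.

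\begin{theorem}\label{hull}
Assume Setting~\ref{setting}, and let $T=S[1/x]$, where $xS$ is $N$-primary.
\begin{itemize}
\item[{\em (1)}] The ring $T$ is a localization of $R_n$ for $n\gg0$, and hence is Noetherian.
\item[{\em (2)}] If $S$ is dominated by a DVR, then $S$ is a DVR and $T=F$.
\item[{\em (3)}] If $S$ is not a DVR, then every Noetherian overring of $S$ contains $T$.
\end{itemize}
In all cases $T$ is the smallest proper Noetherian overring of $S$.
\end{theorem}

\begin{proof}
(1) Choose $n$ so that $x_iS$ is $N$-primary for all $i\ge n$, and let $L$ be the localization of $R_n$ at $R_n\cap T^\times$. An element of $L$ that is a unit in $T$ is a unit in $L$. Suppose that $R_i\subseteq L$, where $i\ge n$. Then $x_i$ is a unit in $L$, so $R_i[\m_i/x_i]\subseteq L$. The elements of this ring that are inverted in $R_{i+1}$ are units in $T$, so $R_{i+1}\subseteq L$. Thus $S\subseteq L$, and $T=L$.

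(2) Let the DVR $v$ dominate $S$. The nonincreasing sequence of positive integers $v(x_n)$ is eventually constant. So for $n\gg0$ the element $x_n/x_{n+1}$ of $S$ is a unit, and $N=x_nS$. Since $v$ dominates $S$, we also have $\bigcap_kN^k=0$. Hence $S$ is a DVR.

(3) If $x$ is a nonunit in a Noetherian overring of $S$, then it is a nonunit in some DVR containing that overring. This DVR dominates $S$, contrary to (2).
\end{proof}

As in \cite{HLOST}, we call $T$ the {\it Noetherian hull} of $S$.

\section{The boundary valuations of a Shannon extension}

Let $\X$ be the set of valuation overrings of $R$ that dominate $R$. The {\it patch topology} on $\X$ is generated by the sets $\{V\mid q\in\M_V\}$, for $q\in F^\times$, together with their complements. It is compact and Hausdorff \cite{Hoc}. A sequence $\{U_n\}$ converges to $V$ precisely when, for each $q\in F$, the conditions $q\in V$ and $q\in U_n$ are equivalent for $n\gg0$.

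We first study a single quadratic transform. For a real number $c$, write $c^-=\max\{-c,0\}$. If $(A,\m)$ is an excellent local domain with quotient field $F\ne A$ and $q\in F^\times$, define the integers
\begin{align*}
h_A(q)&=\sum_{w\in\epd(\ol A)}\lambda_A(w)w(q)^--\sum_{v\in\Rees(A)}\rho_A(v)v(q)^-,\\
\mu_A(q)&=\sum_{v\in\Rees(A),\ v(q)>0}\rho_A(v)v(\m).
\end{align*}
If $A$ is regular and $q=a/b$ in lowest terms, then $h_A(q)$ is the order of the ideal $(a,b)$, the invariant used in \cite[Lemma 5.2]{HLOST}.

\begin{proposition}\label{key}
Let $(A,\m)$ be an excellent local domain with quotient field $F\ne A$, and let $q\in F^\times$. Then $h_A(q)\ge0$. If $(A',\m')$ is a local quadratic transform of $A$ with $e(A')=e(A)$, then
$$\big(h_{A'}(q),\mu_{A'}(q)\big)\le\big(h_A(q),\mu_A(q)\big)$$
in the lexicographic order.
\end{proposition}

\begin{proof}
Let $y$ be an indeterminate and let $B=A[y]_{(\m,y)}$. For $p\in F^\times$, let $w_p$ be the $(y-p)$-adic valuation of $F(y)$. We apply Lemma~\ref{degree}(2) to the ring $B$ and the element $y-p$.

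The associated graded ring of $B$ is a polynomial ring in one variable over $\gr_\m(A)$. So the components of the exceptional fiber for $B$ are the cones over the components $E$ for $A$, and they have the same degrees. The local rings of the blow-up at their generic points are the rings $O_E(y/x_E)$, where $x_E\in\m$ generates $\m O_E$. Hence $\Rees(B)$ consists of the valuations
$$v^\sharp\Big(\sum a_iy^i\Big)=\min_i\{v(a_i)+iv(\m)\},\qquad v\in\Rees(A),$$
and $\rho_B(v^\sharp)=\rho_A(v)$.

The ring $\ol B$ is a localization of $\ol A[y]$, so the members of $\epd(\ol B)$ are of two kinds. Those of the first kind are the extensions $w^\flat(\sum a_iy^i)=\min_iw(a_i)$ of the valuations $w\in\epd(\ol A)$. If $w$ has center $\p$, then $w^\flat$ has center $\p B$ and $e(B/\p B)=e(A/\p)$, so $\lambda_B(w^\flat)=\lambda_A(w)$. Those of the second kind are localizations of $F[y]$, and among these only $w_p$ can be nonzero on $y-p$. The degree formula therefore reads
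\begin{equation}\label{graph}
\lambda_B(w_p)=\sum_{v\in\Rees(A)}\rho_A(v)\min\{v(p),v(\m)\}+\sum_{w\in\epd(\ol A)}\lambda_A(w)w(p)^-.
\end{equation}
Write $h=h_A(q)$ and $\mu=\mu_A(q)$. For all large $k$, equation \eqref{graph} gives
\begin{equation}\label{before}
\lambda_B(w_{q^k})=kh+\mu.
\end{equation}
The left side is nonnegative, so $h\ge0$.

Now let $e=e(A)=e(A')$, $h'=h_{A'}(q)$ and $\mu'=\mu_{A'}(q)$. Let $x\in\m$ generate $\m A'$, and put $y'=y/x$. Then $B'=A'[y']_{(\m',y')}$ is a local quadratic transform of $B$, and $w_{q^k}$ is the $(y'-q^k/x)$-adic valuation. So $\lambda_{B'}(w_{q^k})$ is given by \eqref{graph} for the ring $A'$ and the element $p=q^k/x$. We evaluate the two sums for large $k$, using Lemmas~\ref{degree}(1) and~\ref{monotone}(2).

For $v'\in\Rees(A')$ we have $v'(x)=v'(\m')$. Thus $\min\{v'(p),v'(\m')\}$ equals $v'(\m')$ if $v'(q)>0$, and equals $-kv'(q)^--v'(\m')$ otherwise. The first sum is
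$$\mu'-(e-\mu')-k\sum_{v'\in\Rees(A')}\rho_{A'}(v')v'(q)^-.$$
Let $w\in\epd(\ol{A'})$. If $w(x)=0$ or $w(q)>0$, then $w(p)^-=kw(q)^-$. Otherwise $w\in\Rees(A)$, $w(q)\le0$ and $w(p)^-=kw(q)^-+w(\m)$. Every $w\in\Rees(A)$ lies in $\epd(\ol{A'})$, with $\lambda_{A'}(w)=\rho_A(w)$. So the second sum is
$$(e-\mu)+k\sum_{w\in\epd(\ol{A'})}\lambda_{A'}(w)w(q)^-.$$
Adding, we obtain
\begin{equation}\label{after}
\lambda_{B'}(w_{q^k})=kh'+2\mu'-\mu.
\end{equation}
The valuation $w_{q^k}$ is trivial on $F$, so it is not in $\Rees(B)$. Lemma~\ref{monotone}(3), with \eqref{before} and \eqref{after}, now shows that $kh'+2\mu'\le kh+2\mu$ for all large $k$. This is the asserted inequality.
\end{proof}

The next lemma converts numerical stability into convergence.

\begin{lemma}\label{tuples}
Let $\{(U_{n,1},\ldots,U_{n,r})\}_n$ be a sequence in $\X^r$. Suppose that for each $q\in F^\times$, the number of indices $j$ with $q\in\M_{U_{n,j}}$ is constant for $n\gg0$. Then the entries of each tuple can be permuted so that the sequence converges.
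\end{lemma}

\begin{proof}
For each $q$, the number of entries whose maximal ideal contains $q$ is a locally constant function on $\X^r$. It therefore takes the same value at all cluster points of the sequence.

We claim that any two cluster points agree up to a permutation. If not, let $U_1,\ldots,U_s$ be the distinct rings that occur a different number of times in the two tuples. By \cite[(11.11)]{Nag}, these are the localizations of $D=U_1\cap\cdots\cap U_s$ at distinct nonzero primes $P_1,\ldots,P_s$. Say $P_1$ is maximal among these primes. By prime avoidance there is a nonzero $q\in P_1$ outside $P_2\cup\cdots\cup P_s$. The function associated to $q$ takes different values at the two cluster points, a contradiction.

Fix a cluster point $(V_1,\ldots,V_r)$. Choose clopen neighborhoods $\mathcal O_j$ of $V_j$ such that $\mathcal O_i=\mathcal O_j$ if $V_i=V_j$, and $\mathcal O_i\cap\mathcal O_j=\emptyset$ otherwise. The tuples that can be permuted into $\mathcal O=\mathcal O_1\times\cdots\times\mathcal O_r$ form an open set containing every cluster point. By compactness this set contains all but finitely many terms of the sequence. Permute these terms into $\mathcal O$. Each cluster point of the new sequence lies in $\mathcal O$ and, by the argument above, is a permutation of $(V_1,\ldots,V_r)$. So it equals $(V_1,\ldots,V_r)$. A sequence in a compact space with a single cluster point converges.
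\end{proof}

\begin{theorem}\label{convergence}
Assume Setting~\ref{setting}, and let $r$ be the eventual value of $\eps(R_n)$, so that $r\le\eps(R)$. For $n\gg0$ we can write $\Rees(R_n)=\{V_{n,1},\ldots,V_{n,r}\}$, with repetitions allowed, in such a way that for each $j$,
$$V_j=\{q\in F\mid q\in V_{n,j}\text{ for }n\gg0\}$$
is a valuation ring dominating $S$ and $\{V_{n,j}\}_n$ converges to $V_j$. If $S$ is not a DVR, then $V_1,\ldots,V_r$ are precisely the patch limit points of $\bigcup_n\Rees(R_n)$.
\end{theorem}

\begin{proof}
Let $\{C_n\}$ be a component sequence, with constant multiplicity $e$. Form a tuple in which each $v\in\Rees(C_n)$ occurs $\rho_{C_n}(v)v(\m_n)$ times. By Lemma~\ref{degree}(1) it has length $e$. For a nonzero $q$ in the quotient field of $C_n$, the number of entries that are positive on $q$ is $\mu_{C_n}(q)$. By Proposition~\ref{key}, the pairs $(h_{C_n}(q),\mu_{C_n}(q))$ form a nonincreasing sequence in the well-ordered set $\mathbb N\times\mathbb N$. So $\mu_{C_n}(q)$ is eventually constant, and by Lemma~\ref{tuples} the tuples can be ordered so that they converge.

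Intersect all entries with $F$, which preserves convergence, and concatenate the tuples obtained from the various component sequences. By Lemma~\ref{components}, the result has length $r$ and its set of entries is $\Rees(R_n)$. The limits $V_j$ dominate $S$ because $V_{n,j}$ dominates $R_n$.

Since $\X$ is Hausdorff, every limit point of $\bigcup_n\Rees(R_n)$ is one of the $V_j$. If $S$ is not a DVR, then no $V_j$ is a DVR, by Theorem~\ref{hull}(2). So $V_j\ne V_{n,j}$ for all $n$, and $V_j$ is a limit point.
\end{proof}

\begin{definition}
The rings $V_1,\ldots,V_r$ of Theorem~\ref{convergence}, which need not be distinct, are the {\it boundary valuation rings} of $S$.
\end{definition}

\begin{theorem}\label{main}
Let $S$ be a Shannon extension of a Noetherian local domain $R$. Let $T$ be its Noetherian hull and let $V_1,\ldots,V_r$ be its boundary valuation rings. Then
$$\ol S=\ol T\cap V_1\cap\cdots\cap V_r.$$
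Here $r\le\eps(R)$, and hence $r\le e(R)$ if $R$ is formally equidimensional.
\end{theorem}

\begin{proof}
If $S$ is a DVR, then $T=F$ and each $V_j$ equals $S$. So assume that $S$ is not a DVR. The right side is integrally closed and contains $S$, hence contains $\ol S$.

Conversely, let $q\in\ol T\cap V_1\cap\cdots\cap V_r$. By Theorem~\ref{convergence} there is $n_0$ such that $q$ lies in every member of $\Rees(R_n)$ for all $n\ge n_0$. Let $Z_n$ be the finite set of rings in $\epd(\ol{R_n})$ that do not contain $q$. Lemma~\ref{old or new} gives $Z_{n+1}\subseteq Z_n$ for $n\ge n_0$. A DVR lying in all these sets would contain $S$. By Theorem~\ref{hull}(3) it would then contain $\ol T$, and hence $q$, which is impossible. Therefore $Z_n$ is empty for some $n$. Since $\ol{R_n}$ is a Krull domain, $q\in\ol{R_n}\subseteq\ol S$.
\end{proof}

\begin{corollary}
Assume Setting~\ref{setting}. If $\m_n$ has only one Rees valuation for infinitely many $n$, then $S$ has a unique boundary valuation ring $V$, and $\ol S=\ol T\cap V$.
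\end{corollary}

\begin{proof}
The $r$ convergent sequences in Theorem~\ref{convergence} have a common subsequence.
\end{proof}

\section{The rank of the boundary valuations}

For regular $R$ the boundary valuation ring has rank at most $2$ \cite[Theorem 6.4 and Corollary 8.6]{HOT}. To extend this we use a recursion of the same form as the classical proximity relations. The constant $\alpha(q)$ below plays the role of the function ${\rm e}$ of \cite{HOT}.

\begin{lemma}\label{recursion}
Assume Setting~\ref{setting}. Suppose that $R$ is excellent and that for all $n$ we have $e(R_n)=e$, $\dim R_n\ge2$ and $\sqrt{x_nS}=N$. For $q\in F^\times$ and $n\ge0$, let
\begin{align*}
\delta_n(q)&=\sum_{v\in\Rees(R_n)}\rho_{R_n}(v)v(q),\\
I_n&=\{i<n\mid\Rees(R_i)\cap\epd(\ol{R_n})\ne\emptyset\}.
\end{align*}
Then each $i$ belongs to only finitely many $I_n$, and there is an integer $\alpha(q)$ such that
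$$\delta_n(q)=\alpha(q)+\sum_{i\in I_n}\delta_i(q)\qquad\text{for }n\gg0.$$
\end{lemma}

\begin{proof}
Write $\lambda_n=\lambda_{R_n}$ and $\rho_n=\rho_{R_n}$. A member of $\Rees(R_i)$ dominates a one-dimensional local ring of the blow-up of $\m_i$, so it does not dominate $R_{i+1}$. Likewise no member of $\epd(\ol{R_0})$ dominates $R_0$. Hence the sets $\epd(\ol{R_0}),\Rees(R_0),\Rees(R_1),\ldots$ are pairwise disjoint.

Fix $i$. By Lemma~\ref{old or new}, the finite sets $\Rees(R_i)\cap\epd(\ol{R_n})$ decrease for $n>i$. A common member would contain $S$ and have $x_i$ as a nonunit. It would thus dominate $S$, and hence $R_{i+1}$, which is impossible. This proves the first assertion.

For $n>i$ put $z_n=x_i/(x_{i+1}\cdots x_{n-1})$. We show by induction on $n$ that if $i\in I_n$, then
\begin{itemize}
\item[(a)] $z_n\in\m_n$, and for $w\in\epd(\ol{R_n})$ the value $w(z_n)$ is $w(\m_i)$ if $w\in\Rees(R_i)$ and is $0$ otherwise;
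\item[(b)] $\lambda_n(v)=\rho_i(v)$ for all $v\in\Rees(R_i)$, and $v(z_n)=v(\m_n)$ for all $v\in\Rees(R_n)$.
\end{itemize}
First, (a) implies (b). Indeed, $\lambda_n(v)\le\rho_i(v)$ for $v\in\Rees(R_i)$ by Lemma~\ref{monotone}(1) and (3), so Lemma~\ref{degree} gives
$$e\le\delta_n(z_n)=\sum_{v\in\Rees(R_i)}\lambda_n(v)v(\m_i)\le e,$$
and equality holds term by term. For $n=i+1$, statement (a) follows from Lemma~\ref{old or new}. Suppose that $n>i$ and $i\in I_{n+1}$. Then $i\in I_n$, so (a) and (b) hold for $n$, and $z_{n+1}=z_n/x_n\in R_{n+1}$. Let $w\in\epd(\ol{R_{n+1}})$. If $w\in\Rees(R_n)$, then $w(z_{n+1})=0$ by (b). Otherwise $w\in\epd(\ol{R_n})$ and $w(z_{n+1})=w(z_n)$. Since $i\in I_{n+1}$, one of these values is positive, so $z_{n+1}\in\m_{n+1}$. This completes the induction.

By (b) and Lemmas~\ref{old or new} and~\ref{degree}(2),
$$\delta_n(q)=\sum_{w\in\epd(\ol{R_0})}\lambda_n(w)w(q)+\sum_{i\in I_n}\delta_i(q).$$
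Only finitely many $w\in\epd(\ol{R_0})$ have $w(q)\ne0$, and for each of them $\lambda_n(w)$ is nonincreasing by Lemma~\ref{monotone}(3). So the first sum is eventually constant.
\end{proof}

\begin{theorem}\label{rank}
Every boundary valuation ring of a Shannon extension of a Noetherian local domain has rank at most $2$.
\end{theorem}

\begin{proof}
Restriction to a subfield does not increase rank. By the proof of Theorem~\ref{convergence}, we may therefore replace $\{R_n\}$ by a component sequence. The valuation overrings of $R_n$ have rank at most $\dim R_n$ \cite[Theorem 1]{Abh}, so we may assume that $\dim R_n\ge2$ for all $n$. After discarding finitely many terms we are in the situation of Lemma~\ref{recursion}.

Call a sequence of real numbers $(s_n)$ {\it homogeneous} if $s_n=\sum_{i\in I_n}s_i$ for $n\gg0$. We claim that if $(s_n)$ and $(t_n)$ are homogeneous and eventually positive, then $s_n/t_n$ is bounded for $n\gg0$. Choose $n_0$ with $t_i>0$ for $i\ge n_0$. Choose $n_1>n_0$ such that for $n\ge n_1$ both recursions hold and $I_n\subseteq\{n_0,\ldots,n-1\}$. If $c$ is such that $s_i\le ct_i$ for $n_0\le i<n_1$, then $s_n\le ct_n$ for all $n\ge n_0$ by induction. This proves the claim.

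Suppose that some $V_j$ has rank at least $3$. The ring $D=V_1\cap\cdots\cap V_r$ is a Pr\"ufer domain with finitely many prime ideals \cite[(11.11)]{Nag}, and it has a chain of primes $0\ne P_1\subsetneq P_2\subsetneq P_3$. By prime avoidance there are $q_1,q_2,q_3\in D$ with $\sqrt{q_aD}=P_a$. Each $q_a$ is a nonunit in some $V_j$, so $\delta_n(q_a)>0$ for $n\gg0$ by Theorem~\ref{convergence}. Let $a<b$ and $k\ge1$. Localizing at the maximal ideals of $D$ shows that $q_a/q_b^k\in D$, so $\delta_n(q_a)\ge k\delta_n(q_b)$ for $n\gg0$. Thus
\begin{equation}\label{growth}
\delta_n(q_a)/\delta_n(q_b)\longrightarrow\infty\qquad\text{whenever }a<b.
\end{equation}
If $\alpha(q_b)=0$, then $(\delta_n(q_b))$ is homogeneous. If $\alpha(q_b)\ne0$, then the sequence $\delta_n(q_a)-\frac{\alpha(q_a)}{\alpha(q_b)}\delta_n(q_b)$ is homogeneous and is asymptotic to $\delta_n(q_a)$. So of any two of the three sequences $(\delta_n(q_a))$, at least one is asymptotic to a homogeneous sequence. Hence at least two of the three are. By the claim their ratio is bounded, contrary to \eqref{growth}.
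\end{proof}

The decomposition also determines the complete integral closure of $\ol S$, and it shows when $\ol S$ is a Pr\"ufer domain. For the regular case see \cite[Theorems 6.2, 6.9 and 8.1]{HLOST}.

\begin{corollary}
Assume Setting~\ref{setting}, and let $W_j$ be the rank $1$ valuation overring of $V_j$. The complete integral closure of $\ol S$ is $\ol T\cap W_1\cap\cdots\cap W_r$.
\end{corollary}

\begin{proof}
The intersection is completely integrally closed and contains $\ol S$. Choose a nonzero $c\in S$ lying in every $\M_{W_j}$. If $q$ is in the intersection, then for all $k\ge0$ we have $cq^k\in\ol T$ and $cq^k\in\M_{W_j}\subseteq V_j$. By Theorem~\ref{main}, $cq^k\in\ol S$.
\end{proof}

\begin{corollary}
Assume Setting~\ref{setting}. Then $\ol S$ is a Pr\"ufer domain if and only if $S$ has only finitely many height $1$ prime ideals. In this case $\dim S\le2$.
\end{corollary}

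\begin{proof}
If $S$ has finitely many height $1$ primes, then so does the Noetherian ring $T$. Hence $T$ is semilocal of dimension at most $1$, so $\dim S\le2$ and $\ol T$ is a finite intersection of valuation rings. By Theorem~\ref{main} the same is true of $\ol S$, which is therefore a Pr\"ufer domain.

Conversely, $\ol S$ is a directed union of module-finite overrings of the $R_n$, so by Lemma~\ref{finite} it has at most $\eps(R)$ maximal ideals. If it is a Pr\"ufer domain, its localizations are valuation rings of finite rank. Then $\ol S$, and hence $S$, has only finitely many prime ideals.
\end{proof}

\section{Normalized quadratic transforms}\label{sec normal}

In the study of singularities it is customary to normalize after each blow-up. We show that after finitely many steps these normalizations have no further effect on the integral closures of the rings in the sequence.

\begin{theorem}\label{straighten}
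Let $\{(R_n,\m_n)\}_{n\ge0}$ be a sequence of Noetherian local domains in which each $R_{n+1}$ is the localization at a maximal ideal of an integral overring of a local quadratic transform of $R_n$. Then there are an integer $n_0$ and a sequence $\{A_n\}_{n\ge n_0}$ of local quadratic transforms of a Noetherian local domain such that, for all $n\ge n_0$,
$$A_n\subseteq R_n\subseteq\ol{A_n}\qquad\text{and}\qquad\Rees(A_n)=\Rees(R_n).$$
\end{theorem}

\begin{proof}
Call a Noetherian local domain $(A,\m_A)$ {\it $n$-admissible} if $A\subseteq R_n\subseteq\ol A$ and $\m_AR_n$ is a reduction of $\m_n$. For example, $R_n$ is $n$-admissible. If $A$ is $n$-admissible and $0\ne x\in\m_A$, then $R_n[\m_n/x]$ is integral over $A[\m_A/x]$. It follows that $\Rees(A)=\Rees(R_n)$.

Among all pairs $(n,A)$ such that $A$ is $n$-admissible, choose one with $\eps(A)$ minimal. It suffices to find a local quadratic transform $A'$ of $A$ that is $(n+1)$-admissible. For then $\eps(A')$ is again minimal by Lemma~\ref{components}(2), and the construction can be repeated.

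Let $R'$ be the local quadratic transform of $R_n$ from which $R_{n+1}$ is obtained. The ideal $\m_AR'$ is a reduction of the principal ideal $\m_nR'$, hence equal to it, and so is generated by some $x\in\m_A$. Thus $R'$ is a localization of $R_n[\m_n/x]$. Let $A'$ be the localization of $A[\m_A/x]$ at the contraction of $\m_{n+1}$. Put $C=R_{n+1}\cap\ol{A'}$ and $M=\m_{n+1}\cap C$, a maximal ideal of $C$. We have $R_n[\m_n/x]\subseteq C$. An element of $R_{n+1}$ that is integral over $R'$ becomes integral over $R_n[\m_n/x]$ after multiplication by a suitable element of $R_n[\m_n/x]\setminus\m_{n+1}$, and hence lies in $C_M$. It follows that $R_{n+1}=C_M$.

Since $C\subseteq\ol{A'}$, the ring $C$ has finitely many maximal ideals. Choose a module-finite $A'$-subalgebra $C_1$ of $C$ that contains generators of $\m_{n+1}$ and an element of $M$ lying in no other maximal ideal of $C$. Let $M_1=M\cap C_1$ and $A''=(C_1)_{M_1}$. As $M$ is the only prime of $C$ over $M_1$, the ring $R_{n+1}$ is integral over $A''$. Also $M_1R_{n+1}=\m_{n+1}$. So $A''$ is $(n+1)$-admissible. By minimality and Lemmas~\ref{finite} and~\ref{components}(2),
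$$\eps(A)\le\eps(A'')\le\eps(A')\le\eps(A).$$
By the case of equality in Lemma~\ref{finite}, $C_1=A''$ and $\m_{A'}C_1$ is a reduction of $M_1$. Therefore $A'$ is $(n+1)$-admissible.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{straighten}, suppose that $R_n$ is integrally closed for $n\ge1$, and let $S=\bigcup_nR_n$. Then $S$ has a smallest proper Noetherian overring $T$, which is a localization of $R_n$ for $n\gg0$. The sets $\Rees(R_n)$ converge, in the sense of Theorem~\ref{convergence}, to valuation rings $V_1,\ldots,V_r$ of rank at most $2$, where $r\le\eps(R_0)$, and
$$S=T\cap V_1\cap\cdots\cap V_r.$$
\end{corollary}

\begin{proof}
Let $\{A_n\}$ be the sequence constructed above, so that $\eps(A_n)\le\eps(R_0)$. Let $S_0=\bigcup_nA_n$, with Noetherian hull $S_0[1/x]$. Then $S=\ol{S_0}$, and $T=S[1/x]$ is the integral closure of $S_0[1/x]$. Hence $T$ is a localization of $\ol{A_n}=R_n$ for $n\gg0$. Now apply Theorems~\ref{hull}, \ref{convergence}, \ref{main} and~\ref{rank} to $S_0$.
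\end{proof}

\section{Examples}\label{sec examples}

The first two examples are hypersurfaces in a sequence of regular local rings modeled on \cite[Example 4.17]{Sha}. Let $k$ be a field of characteristic $0$, and let $(s_0,t_0,y_0,z_0)=(s,t,y,z)$ be indeterminates. Let $x_n=s_n$ for $n$ even and $x_n=t_n$ for $n$ odd. Obtain $(s_{n+1},t_{n+1},y_{n+1},z_{n+1})$ from $(s_n,t_n,y_n,z_n)$ by keeping $x_n$ and dividing the other three variables by $x_n$. Then
$$\frac{y_n}{s_nt_n}=\frac y{st}\qquad\text{and}\qquad\frac{z_n}{s_nt_n}=\frac z{st}\qquad\text{for all }n.$$
For $m\ge n+2$, each of $s_n$ and $t_n$ is a monomial in $s_m$ and $t_m$ with both exponents positive. So in both examples $sS$ and $tS$ are $N$-primary, and $T=S[1/st]$.

\begin{example}
{\it The bound $r\le e(R)$ is sharp.} Let $e\ge2$, and let
$$R_n=k[s_n,t_n,y_n,z_n]_{(s_n,t_n,y_n,z_n)}/(f_n),\qquad f_n=\prod_{j=1}^e(y_n-jz_n)-s(s_nt_n)^e.$$
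By the Jacobian criterion, the singular locus lies in $y_n=z_n=s_nt_n=0$, which has dimension $1$. So $R_n$ is a normal local domain of dimension $3$ and multiplicity $e$. Since $f_{n+1}=f_n/x_n^e$, the ring $R_{n+1}$ is a local quadratic transform of $R_n$. The union $S$ is integrally closed.

Let $\ell_j=(y-jz)/(st)\in T$, so that $\ell_1\cdots\ell_e=s$, and put
$$q_j=\frac s{\ell_j}=\prod_{i\ne j}\frac{y_n-iz_n}{s_nt_n}\in T.$$
The prime ideal $(s_n,y_n-jz_n)R_n$ contains the denominator of this product but not the numerator. Hence $q_j\notin R_n$ for all $n$, and $q_j\notin S$.

We claim that a valuation overring of $S$, with valuation $u$, omits at most one of $q_1,\ldots,q_e$. If it omits $q_i$ and $q_j$ with $i\ne j$, then $u(\ell_i)$ and $u(\ell_j)$ exceed $u(s)$. Each of $\ell_1,\ldots,\ell_e$ is a $k$-linear combination of $\ell_i$ and $\ell_j$, so all of them have value greater than $u(s)$. Then $u(s)>e\,u(s)$, which contradicts $u(s)\ge0$.

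In particular $S$ is not a valuation ring, so every Noetherian overring of $S$ contains $T$ and hence all the $q_j$. Therefore $S$ is not the intersection of a Noetherian overring with fewer than $e$ valuation overrings. It follows that $S$ has exactly $e$ distinct boundary valuation rings, and none can be omitted from Theorem~\ref{main}.
\end{example}

\begin{example}
{\it The integral closures are needed.} Let $A_n=k[s_n,t_n]_{(s_n,t_n)}$, and impose the relation $z^2=s^7+t^7$. Then $z_1^2=s_1^5(1+t_1^7)$, and $\theta=z/(st)$ satisfies
$$\theta^2=s_2^3t_2(1+t_2^7)\in A_2.$$
Since $z_n=\theta s_nt_n$, the element $z_n^2$ lies in the maximal ideal of $A_n$ for every $n$. The rings $R_n=A_n\oplus A_nz_n$ form a sequence of local quadratic transforms of the two-dimensional normal domain $R_0$. The element $\theta=z_n/(s_nt_n)$ lies in no $R_n$, although it lies in $T$ and is integral over $S$. Thus $\theta$ belongs to every Noetherian overring and every valuation overring of $S$, and $S$ is not an intersection of such rings.
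\end{example}

The last example is a variant of a construction of Guerrieri \cite[Section 3]{Gue}.

\begin{example}
{\it Monoidal transforms cannot be allowed.} Let $c_0,c_1,\ldots$ be a sequence in which every rational number occurs infinitely often. Let $s,t,z_0$ be indeterminates over $\mathbb Q$, and this time define
$$z_{n+1}=z_n/(s-c_nt),\qquad R_n=\mathbb Q[s,t,z_n]_{(s,t,z_n)}.$$
Then $R_{n+1}$ is a local ring of the blow-up of the regular prime ideal $(z_n,s-c_nt)$ of the regular local ring $R_n$. Let $S=\bigcup_nR_n$. For each $c\in\mathbb Q$, the element $z_0$ is divisible in $S$ by all powers of $s-ct$. By Krull's intersection theorem, $s-ct$ is a unit in every Noetherian overring of $S$. So every such overring contains all the elements $t/(s-ct)$, none of which lies in $S$. A valuation overring of $S$ omits at most one of them, because $t$ is a $\mathbb Q$-linear combination of any two of the denominators. Hence the integrally closed domain $S$ is not the intersection of a Noetherian overring with finitely many valuation overrings.
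\end{example}

\end{document}
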